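\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Stable Segmentations of Multiproduct Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist with several products offers an optimal menu to each segment of a market, and consumers who know their preferences can regroup into new segments. With one product, Haghpanah and Siegel showed that stable segmentations exist, are efficient, and can maximize consumer surplus. We determine which of these conclusions hold in general screening problems. Efficiency always does. Existence holds for all product lines and type distributions if and only if consumers' types lie on a line. For vertically differentiated products we characterize the stable segmentations. Off a line, three types and three products suffice to make every efficient segmentation Pareto dominated for consumers. The welfare conclusion is reversed: with smooth costs and an increasingly fine product line, consumer surplus in every stable segmentation tends to zero, and the seller approaches the profit from first-degree price discrimination. Finally, we define a local form of stability that agrees with the original for one product, can be met in every market, and obeys the same welfare bound.
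\end{abstract}

\section{Introduction}

Firms that personalize their offers seldom sell a single product. An airline or a software vendor that learns something about a group of customers can change both the prices and the versions that the group is offered. Consumers, for their part, have growing control over what firms learn, and therefore over whom they are pooled with. We ask what this control achieves when the seller can screen.

\citet{HS22a}, henceforth HS, answer this question for one product. They call a segmentation \emph{stable} if every change that affects consumers is opposed by one of its segments. They prove that stable segmentations exist, that they are efficient, and that one of them gives consumers as much surplus on average as any segmentation can. This suggests that collective rights over data could remove the monopoly distortion and pass the gains to consumers.

We keep their solution concept and let the seller face a finite screening problem of any dimension. A small example shows how much changes. Half of the consumers value a unit of quality at $2$ and half at $3$. A basic product has quality $1$ and costs nothing. If it is the only product, it sells at price $2$, and average consumer surplus is $0.5$ with or without consumer control. Now add a premium product of quality $2$ that costs $1.9$. In the unsegmented market the seller prices the products at $2$ and $5$, and consumer surplus is still $0.5$. But the low types can leave together with a tenth of the high types, and the seller is willing to sell this group the premium product at price $4$. The high types who leave double their surplus, and those who stay lose all of theirs. In every stable segmentation consumer surplus is $0.1$.

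One part of the single-product theory survives in full. A segmentation is immune to such secessions exactly when it is efficient, so stable segmentations are efficient in every market. This follows from an idea of \citet{HS23}, and it is the starting point for our four theorems.

The first theorem characterizes stability in vertical markets, that is, in the model of \citet{MR78} with finitely many qualities. A segmentation is stable if and only if it is efficient and its segments can be ranked in tiers that satisfy a saturation condition. With one product this is the theorem of HS. With several, it is not the same as imposing their condition on each quality increment. We use the characterization to construct a stable segmentation, and we give a formula for the largest consumer surplus compatible with stability.

The second theorem identifies the exact domain of the theory. Stable segmentations exist for every product line and every distribution over a set of types \emph{if and only if that set lies on a line}. The failure off a line does not depend on the details of the definition. For any three non-collinear types there is a market in which every segmentation either invites a secession or can be improved for consumers without hurting any of them. The reason is that a distortion that lowers the rent of one type can raise the rent of another.

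The third theorem concerns who gains. If costs are smooth and neighboring products are at most $\varepsilon$ apart, then every stable segmentation leaves consumers an average surplus of order at most $\varepsilon$. The bound holds for any number of types and any dimension, and its order cannot be improved. In the textbook uniform-quadratic market, consumers obtain about $1/24$ without segmentation, but less than $1/(4m)$ in every stable segmentation when there are $m$ qualities. So with a rich product line, the right of groups to secede leads to nearly the outcome that a fully informed seller would choose. Consumers can be much better off if segmentation is banned.

The fourth theorem supplies a prediction where stability gives none. We call a segmentation \emph{locally stable} if no group can gain by deviating, on the understanding that an indifferent consumer cannot be recruited by outsiders away from the rest of her segment. Locally stable segmentations exist in every market. They include all stable segmentations, equal them when there is one product, and equal the core whenever the core is nonempty. They are efficient, so the third theorem applies to them.

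Section~\ref{sec:model} sets up the model. Section~\ref{sec:stable} proves the first three theorems, Section~\ref{sec:coop} treats the core and local stability, and Section~\ref{sec:conc} concludes.

\subsection{Related literature}

The definitions of objection, blocking, stability and fragmentation-proofness are those of HS, whose results are for a single product. A July 2023 draft of their paper adds a weakened core, which is equivalent to stability in that setting. Local stability is in the same spirit, but we make no claim about how the two compare with several products.

\citet{BBM15} describe all the surplus divisions that segmentation can produce with one product. \citet{HS22b} show that their consumer-optimal benchmark can fail when the seller screens. \citet{HS23} show that a generic inefficient multiproduct market has a Pareto-improving segmentation, which they build from binding incentive constraints. Lemma~\ref{lem:path} and the construction in Proposition~\ref{prop:eff} are a version of their argument, and we include them for completeness. \citet{BHW24} find the consumer-optimal segmentation for vertically differentiated products. They show that the \emph{gain} from the best segmentation can vanish when qualities are rich, whereas we show that the \emph{level} of consumer surplus vanishes under stability. Our equal-profit coalitions follow the extremal markets of \citet{BBM15} and the multiproduct counterparts in an early version of \citet{BHW24}. Pricing a product line upgrade by upgrade follows \citet{JM03}. In the papers on segmentation cited in this paragraph, consumers do not choose their segments.

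Other papers model consumers' choices non-cooperatively. \citet{ALV23} study disclosure of evidence, and \citet{HV21} study cheap talk. \citet{KLLY26} let consumers move freely between the segments of a single-product market and find that none is worse off than under uniform pricing. \citet{GT26} characterize coalition-proof disclosure by a greedy partition into pools whose members share a payoff. In our setting, members of a segment receive different payoffs and may rank menus differently. Our tiers resemble the top coalitions of \citet{BKS01}, and local stability is related to the individual stability of \citet{BJ02}. The loss of consumer surplus recalls the unraveling of \citet{Gro81} and \citet{Mil81}, although here it is driven by groups and depends on the richness of the product line.

\section{Model}\label{sec:model}

There is a unit mass of consumers, identified with $[0,1]$. Each has a type in a finite set $T\subset\R^d_+\setminus\{0\}$, and type $\theta$ has measure $f(\theta)>0$. The \emph{product line} is a finite set $A\subset\R^d_+$ that includes the null product $0$. Product $a$ costs the seller $c(a)\ge0$, with $c(0)=0$, and is worth $\theta\cdot a$ to type $\theta$. Taking the products to be unit vectors shows that this covers arbitrary nonnegative values for finitely many products or bundles.

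Let $w_\theta(a)=\theta\cdot a-c(a)$, and extend $w_\theta$ linearly to lotteries over $A$. We assume that each type in $T$ has a unique \emph{efficient product} $a_\theta$ that maximizes $w_\theta$, and we write $W_\theta=w_\theta(a_\theta)$. This plays the role of the assumption in HS that values are positive. A \emph{market} consists of $T$, $f$, $A$ and $c$.

A \emph{mechanism} for a set of types $R$ gives each $\theta\in R$ a lottery $\alpha_\theta$ and charges a payment that leaves her a surplus $u_\theta$. It must satisfy
\[
u_\theta\ge0,\qquad u_\theta\ge u_{\theta'}+w_\theta(\alpha_{\theta'})-w_{\theta'}(\alpha_{\theta'})\qquad\text{for all }\theta,\theta'\in R.
\]
The seller's profit from type $\theta$ is $w_\theta(\alpha_\theta)-u_\theta$. The mechanism is \emph{efficient} if $\alpha_\theta=a_\theta$ for every $\theta\in R$.

A \emph{coalition} is a set of consumers of positive measure. We ignore sets of measure zero throughout. The \emph{composition} of a coalition is the vector $x$ of the measures of its types, and its \emph{support} is the set of types it contains. A \emph{segment} $(C,M)$ is a coalition together with a mechanism for its support that maximizes profit from $C$. A \emph{segmentation} is a finite collection of segments whose coalitions partition the consumers. It is efficient if all its mechanisms are.

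\section{Stable Segmentations}\label{sec:stable}

\begin{definition}[HS]
A segment \emph{objects} to a segmentation $S$ if its mechanism gives each of its members at least her surplus in $S$, and gives some of them more. A segmentation \emph{blocks} $S$ if one of its segments objects to $S$. A segmentation is \emph{stable} if it blocks every segmentation in which some consumers obtain a different surplus.
\end{definition}

We use two further properties. A segmentation is \emph{fragmentation-proof} if no segment formed inside one of its coalitions objects to it. It is \emph{Pareto undominated} if no segmentation gives every consumer at least as much and some consumers more.

Stability implies both. A segmentation does not block one that Pareto dominates it. And if a group inside a coalition $C$ objects, we can split $C$ into that group and the rest, leaving the other segments alone. Some members of $C$ gain and nobody outside $C$ is affected, so the change is not blocked.

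\subsection{Fragmentation-Proofness and Efficiency}

\begin{lemma}\label{lem:E}
Let $R\subseteq T$ be nonempty.
\begin{enumerate}
\item Among the efficient mechanisms for $R$ there is one, $E^R$, whose surplus vector $u^R$ is lowest in every coordinate. If $R'\subseteq R$, then $u^{R'}\le u^R$ on $R'$.
\item $E^R$ is optimal for some composition with support $R$, and hence for every positive multiple of it.
\end{enumerate}
\end{lemma}

\begin{proof}
With efficient products the constraints read $u_\theta\ge0$ and $u_\theta\ge u_{\theta'}+w_\theta(a_{\theta'})-W_{\theta'}$. They hold at $u=W$. Their solution set is closed, bounded below, and closed under coordinatewise minima, so it has a least element $u^R$. The restriction of $u^R$ to $R'$ satisfies the constraints for $R'$, which gives the first part.

For the second part, consider the vectors $(\pi_\theta)_{\theta\in R}$ of profits per type that mechanisms for $R$ generate. They form a polyhedron that contains $0$ and is bounded above. Choose $\pi$ in it that is maximal in the leximin order: its smallest coordinate is as large as possible, then its second smallest, and so on. Then $\pi$ is undominated. An undominated point of a polyhedron maximizes over it some linear function with strictly positive coefficients \citep{Ise74}, and these coefficients are our composition.

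It remains to show that a mechanism generating $\pi$ is $E^R$. Suppose that it serves $\theta$ inefficiently. Add a contract that sells $a_\theta$ at profit $\pi_\theta+\eta$, where $0<\eta<W_\theta-w_\theta(\alpha_\theta)$, and move to it every type that strictly prefers it. Type $\theta$ moves, and every type that moves yields more than $\pi_\theta$. This is a leximin improvement, a contradiction. So the mechanism is efficient, and since $\pi$ is undominated, it is $E^R$.
\end{proof}

An efficient segment with support $R$ must use $E^R$. The next lemma compares inefficient segments with these mechanisms.

\begin{lemma}\label{lem:path}
Let $u$ be the surplus vector of an inefficient segment with support $R$. There are a nonempty set $Q\subseteq R$ and a type $r\in R$ such that $u\le u^Q$ on $Q$ and $u_r<u_r^{Q\cup\{r\}}$.
\end{lemma}

\begin{proof}
Draw an arrow from $\theta$ to $\theta'$ if $\theta$ is indifferent between her contract and that of $\theta'$. From every type, some path of arrows leads to a type with zero surplus. Otherwise the seller could raise by a small common amount the payments of all types with no such path.

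Take such a path starting at an inefficiently served type, and let $t$ be the last inefficiently served type on it. Let $Q$ consist of $t$ and the types after it. The final type has $u_\theta=0\le u^Q_\theta$. If $\theta\to\theta'$ is a step on the path within $Q$, then $\theta'$ receives $a_{\theta'}$, so $u_{\theta'}\le u^Q_{\theta'}$ implies
\[
u_\theta=u_{\theta'}+w_\theta(a_{\theta'})-W_{\theta'}\le u^Q_\theta .
\]
Hence $u\le u^Q$ on $Q$. Giving $t$ the product $a_t$ at unchanged surplus would raise profit, so it must violate the incentive constraint of some type $r$. Since $u_t\le u^Q_t\le u_t^{Q\cup\{r\}}$, we obtain $u_r<u_t+w_r(a_t)-W_t\le u_r^{Q\cup\{r\}}$.
\end{proof}

\begin{proposition}\label{prop:eff}
In every market, the fragmentation-proof segmentations are exactly the efficient ones. In particular, stable segmentations are efficient.
\end{proposition}

\begin{proof}
Consider a group inside an efficient segment. A mechanism that gives all its members as much as before, and some more, earns strictly less from the group than the efficient mechanism does. It is therefore not optimal, so the group cannot object.

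Given an inefficient segment, take $Q$ and $r$ from Lemma~\ref{lem:path}. By Lemma~\ref{lem:E}, the segment contains a small coalition with support $Q\cup\{r\}$ for which $E^{Q\cup\{r\}}$ is optimal. All its members weakly gain, and those of type $r$ strictly gain.
\end{proof}

\subsection{Characterization in Vertical Markets}\label{sec:char}

A market is \emph{vertical} if its types have the form $\theta_0+\tau\omega$ with $\tau\in\R$, and $\omega\cdot a\ge0$ for every product. This includes all markets with $d=1$. We identify each type with the number $\tau$ and call $q=\omega\cdot a$ quality.

Incentive constraints depend on a lottery only through its expected quality. So the seller supplies quality $q$ by a lottery that minimizes the expectation of $c(a)-\theta_0\cdot a$. Call the minimum $K(q)$. Total surplus is then $\tau q-K(q)$, and $K$ is convex and piecewise linear on an interval $[0,\bar q]$. We call its pieces \emph{upgrades}. Upgrade $k=1,\dots,m$ has length $\delta_k$ and slope $c_k$, where $c_1<\dots<c_m$, and we put $c_{m+1}=\infty$. No type equals a slope, because efficient products are unique. \emph{Band} $k$ consists of the types in $(c_k,c_{k+1})$, and $k(\tau)$ denotes the band of a type $\tau>c_1$.

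For a coalition $C$, let $\bar F(p)$ be the measure of its members with type at least $p$, and let
\[
\Pi_k(p)=(p-c_k)\bar F(p),\qquad \Pi_k(\infty)=0 .
\]
A price is \emph{optimal for upgrade $k$} if it maximizes $\Pi_k$. When $C$ has types above $c_k$, every optimal price is one of them.

As usual, in an optimal mechanism quality is nondecreasing in type, the lowest type obtains zero, and adjacent downward constraints bind. Let $p(y)$ be the lowest type in $C$ whose quality exceeds $y$, or $\infty$ if there is none. Then
\begin{equation}\label{eq:prices}
u_\tau=\int_0^{\bar q}(\tau-p(y))^+\,dy,
\end{equation}
and profit is a constant plus $\int_0^{\bar q}(p(y)-K'(y))\bar F(p(y))\,dy$. The integrand can be maximized pointwise, because the lowest maximizer is nondecreasing in marginal cost. So a mechanism of this form is optimal exactly when $p(y)$ is optimal for upgrade $k$ at almost every $y$ in that upgrade, for each $k$.

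Let $P_k(R)$ be the lowest type in $R$ above $c_k$, or $\infty$ if there is none. In particular $P_{m+1}(R)=\infty$. The mechanism $E^R$ prices upgrade $k$ at $P_k(R)$, so
\[
u^R_\tau=\sum_k\delta_k\,(\tau-P_k(R))^+ .
\]

\begin{lemma}\label{lem:local}
Let $C$ have support $R$, and write $P_k=P_k(R)$. Then $E^R$ is optimal for $C$ if and only if, for every band $k$ that meets $R$,
\begin{equation}\label{eq:local}
\Pi_k(P_k)\ge\Pi_k(z)\quad\text{for all types $z$ with }P_k<z\le P_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Necessity is immediate. For sufficiency, we show by downward induction that $P_k$ is optimal for upgrade $k$. It is at least as good as every type in $R\cap(c_k,P_{k+1}]$, either by \eqref{eq:local} or because $P_k=P_{k+1}$. For $z>P_{k+1}$, we have $\Pi_k(P_{k+1})-\Pi_k(z)\ge\Pi_{k+1}(P_{k+1})-\Pi_{k+1}(z)\ge0$, since $c_k<c_{k+1}$ and $\bar F(P_{k+1})\ge\bar F(z)$.
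\end{proof}

\begin{definition}[Ranking]
A \emph{ranking} of an efficient segmentation is an ordered partition of its segments into \emph{tiers} $1,\dots,J$ such that every consumer in tier $j$ obtains $u^{R_j}_\tau$, where $\tau$ is her type and $R_j$ is the set of types in tiers $j,\dots,J$.
\end{definition}

Write $P^j_k=P_k(R_j)$. These prices are nondecreasing in both $j$ and $k$. A segment in tier $j$ that has types above $c_k$ charges $P^j_k$ for upgrade $k$, since otherwise its highest type would obtain less than $u^{R_j}$. Thus $P^j_k$ is optimal for upgrade $k$ in each segment of tier $j$, and therefore in the tier as a whole.

Suppose that some price rises between tiers $j$ and $j+1$. We use the following notation:
\begin{itemize}
\item $e$ is the lowest of the prices $P^j_l$ that rise, and $k$ is its band. So $e=P^j_k$ and $e\notin R_{j+1}$.
\item $e'=P^{j+1}_k$ is the lowest type above $e$ in $R_{j+1}$, or $\infty$ if there is none.
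\item $I$ is the set of tiers $i\le j$ with $P^i_l=P^j_l$ for all $l\le k$. It is an interval ending at $j$.
\end{itemize}
We call $j$ a \emph{break} if some price rises and $e'<\infty$.

\begin{definition}[Saturation]
A ranking is \emph{saturated} if at every break there is a type $\hat p\in(e,e']$ such that, in every tier $i\in I$, the price $\min\{\hat p,P^i_{k+1}\}$ is optimal for upgrade $k$. An efficient segmentation is saturated if it has a saturated ranking.
\end{definition}

Informally, type $e$ holds down a price that later tiers would like to pay, and saturation says that the tiers in $I$ cannot spare any consumers of this type. With one product, tiers are ordered by price, $I$ collects the tiers with price $e$, and the definition reduces to the condition in Lemma~1 of HS for the segmentation that merges equal prices.

\begin{theorem}\label{thm:char}
In a vertical market, the stable segmentations are exactly those that are efficient and saturated.
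\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $S$ be efficient with a saturated ranking, and let $S'$ be a segmentation that $S$ does not block. We prove two statements for every $j$.
\begin{itemize}
\item[(A$_j$)] If a segment of $S'$ contains consumers of type $\tau$ from tiers $j,\dots,J$, then for each $l$ it contains no type in $(c_l,\min\{\tau,P^j_l\})$.
\item[(B$_j$)] Consumers in tier $j$ are indifferent between $S$ and $S'$. If such a consumer has type $\tau>P^j_l$, then her segment in $S'$ contains type $P^j_l$, and $P^j_l$ is optimal for upgrade $l$ there.
\end{itemize}
The statements (B$_j$) together say that $S'$ changes nobody's surplus, which is what stability requires.

First, (A$_j$) implies (B$_j$). By (A$_j$), a consumer of type $\tau$ in tier $j$ faces prices $p(y)\ge\min\{\tau,P^j_l\}$ for upgrade $l$ in $S'$. By \eqref{eq:prices} she does not gain. No segment in tier $j$ objects to $S'$, so all these consumers are indifferent. This forces $p(y)=P^j_l$ almost everywhere on upgrade $l$ whenever $\tau>P^j_l$.

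Statement (A$_1$) holds because $R_1=T$. Assume both statements up to $j<J$, and suppose that (A$_{j+1}$) fails. Then some segment of $S'$ contains a type $\tau$ from the tiers after $j$ and a type $\tau'\in(c_l,\min\{\tau,P^{j+1}_l\})$. Since $\tau'\notin R_{j+1}$, the consumers of type $\tau'$ come from tiers up to $j$. By (A$_j$), $\tau'\ge P^j_l$. So the price of upgrade $l$ rises, $j$ is a break, and $e\le\tau'<\tau$. Call a consumer \emph{high} if her type is at least $e$. We obtain a contradiction by showing that no segment of $S'$ mixes high consumers from tiers up to $j$ with high consumers from later tiers.

Let $i_0=\min I$, and consider a high consumer from a tier $i<i_0$. For some $l\le k$ we have $P^i_l<P^{i_0}_l\le e$. By (B$_i$), her segment in $S'$ contains type $P^i_l$. By (A$_{i_0}$), it then contains no high consumer from tiers $i_0,\dots,J$.

It remains to handle the tiers in $I$, which we do by counting. Given a threshold $z>e$, assign to a high consumer the weight $e-c_k>0$ if her type is below $z$, and the weight $e-z<0$ otherwise. The total weight in a coalition is $\Pi_k(e)-\Pi_k(z)$.

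In $S$, use the threshold $z_i=\min\{\hat p,P^i_{k+1}\}$ in tier $i\in I$. By saturation the total weight is zero. In $S'$, let $\mathcal D$ be the set of segments that contain consumers of type above $e$ from tiers in $I$. In a segment of $\mathcal D$ with support $R$, use the threshold $\min\{\hat p,P_{k+1}(R)\}$. By the statements (B$_i$), the price $e$ is optimal for upgrade $k$ in these segments, so the total weight in $\mathcal D$ is nonnegative. Now compare the weights of the high consumers in $\mathcal D$.
\begin{itemize}
\item None comes from a tier before $i_0$, as shown above.
\item A consumer from $I$ with type in band $k$ has the same weight as in $S$. It is $e-c_k$ if her type is below $\hat p$, and $e-\hat p$ otherwise.
\item A consumer from tier $i\in I$ with type above band $k$ is at or above her threshold in both segmentations. By (A$_i$), her segment in $S'$ has $P_{k+1}(R)\ge P^i_{k+1}$. So her weight is at most what it is in $S$.
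\item A consumer from a tier after $j$ has type at least $e'\ge\hat p$, so her weight is negative.
\end{itemize}
The only high consumers from $I$ who can be missing from $\mathcal D$ have type $e$, and they have positive weight in $S$. So the total weight in $\mathcal D$ is nonnegative only if $\mathcal D$ contains all high consumers from $I$ and no high consumers from later tiers. This is the desired contradiction.

\medskip
\emph{Necessity.} Let $S$ be stable. It is efficient by Proposition~\ref{prop:eff}. We build a ranking. Suppose that tiers $1,\dots,j-1$ have been formed, and let $R_j$ be the set of types in the remaining segments. By Lemma~\ref{lem:E}, each of these segments gives its members at most $u^{R_j}$. Let tier $j$ consist of all those that give exactly $u^{R_j}$.

This tier is not empty. If it were, we could form a small segment with mechanism $E^{R_j}$ that draws each type from every remaining segment containing it, and pool the other remaining consumers. Every remaining segment of $S$ would have members who gain, and earlier tiers would be unaffected, so $S$ would not block the result. The procedure therefore produces a ranking.

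Suppose that saturation fails at a break $j$. Merge each tier up to $j$ into one efficient segment. Say that tier $i\in I$ is \emph{slack} at $z$ if $\Pi_k(z)<\Pi_k(e)$ in that tier. For every type $z\in(e,e']$ in band $k$, some tier in $I$ is slack at $z$. If $e'$ is in band $k$, let $h=j$. Otherwise $e'\ge P^i_{k+1}$ for all $i\in I$, and taking $\hat p=e'$ shows that some tier $h\in I$ is slack at $P^h_{k+1}$. In either case tier $h$ contains type $e$.

We first make tier $h$ slack at every type $z\in(e,e']$ in band $k$. If it is not slack at $z$, then $z$ is an optimal price, so tier $h$ contains type $z$. Take a tier $i\in I$ that is slack at $z$, and let $z'\ge e$ be its highest optimal price for upgrade $k$ below $z$. Tier $i$ contains type $z'$. Exchange a small measure of type $z$ from tier $h$ for the same measure of type $z'$ from tier $i$. This changes $\bar F$ only on $(z',z]$, where it falls in tier $h$ and rises in tier $i$. Tier $i$ is slack at all types in that interval, so both tiers still satisfy \eqref{eq:local}. Tier $h$ is now slack at $z$, and no strict inequality is lost. Nobody's surplus changes, because types in band $k$ buy only upgrades up to $k$, whose prices are the same throughout $I$. We repeat this for each such $z$.

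Next we release a small measure $\eta$ of type $e$ from tier $h$. If $e'$ is in band $k$, we replace them with consumers of type $e'$ from later tiers. This changes $\bar F$ only on $(e,e']$, where tier $h$ is slack. If $e'$ is above band $k$, we do not replace them. In that case all the inequalities \eqref{eq:local} for band $k$ are strict. Those for a lower band $l$ are relaxed, because $\bar F$ falls by $\eta$ at both $P_l$ and $z$. Those for higher bands are unchanged. Either way, tier $h$ remains a segment with the same prices.

Finally, let $R'=R_{j+1}\cup\{e\}$. For small $\eta$, Lemma~\ref{lem:E} lets us form a segment with mechanism $E^{R'}$ from the released consumers and some consumers in later tiers. We draw each type in $R_{j+1}$ from every later segment that contains it, and pool the other later consumers. No price below $e$ rises at $j$, so $P_l(R')=P^j_l$ for all $l\le k$. In the new segment, a type $\tau\le e$ thus obtains $u^{R_j}_\tau$, and a type $\tau>e$ obtains more than $u^{R_{j+1}}_\tau$.

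All consumers from tiers up to $j$ keep their surplus. Every later segment of $S$ was left out of tier $j$, so it contains a type $\tau$ that obtains less than $u^{R_j}_\tau$ and at most $u^{R_{j+1}}_\tau$. Those of its members of type $\tau$ who join the new segment gain. So no segment of $S$ objects to the new segmentation, which contradicts stability.
\end{proof}

\subsection{Existence of Stable Segmentations}

We begin with vertical markets, where an example shows the construction.

\begin{example}\label{ex:three}
Types $1,2,3$ have measures $0.5,\,0.2,\,0.3$. There are three upgrades of unit length, with slopes $0,\,1.5,\,2.5$. Consider the following segments.
\[
\begin{array}{c|c|c|c}
\text{tier}&\text{composition}&\text{prices of upgrades}&\text{surplus of type }3\\\hline
1&(0.3,\,0.2,\,0.1)&(1,2,3)&3\\
2&(0.2,\,0,\,0.1)&(1,3,3)&2\\
3&(0,\,0,\,0.1)&(3,3,3)&0
\end{array}
\]
At the first break $e=2$, and price $3$ is also optimal for upgrade $2$ in tier $1$. At the second break $e=1$ and $I=\{1,2\}$. For upgrade $1$, price $2$ is also optimal in tier $1$, and price $3$ is also optimal in tier $2$. So the segmentation is stable.

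If tiers $1$ and $2$ were merged, however, price $1$ would be the only optimal price for upgrade $1$. Viewed as a separate product, that upgrade is not saturated in the sense of HS. The spare capacity cannot be used, because the merger would raise the price of upgrade $2$.
\end{example}

In general, take a coalition whose types $\tau_1<\dots<\tau_n$ all exceed $c_1$. Call it an \emph{equal-profit} coalition if
\[
\Pi_{k(\tau_i)}(\tau_i)=\Pi_{k(\tau_i)}(\tau_{i+1})\qquad\text{for all }i<n .
\]
These equations fix each ratio $\bar F(\tau_{i+1})/\bar F(\tau_i)$ at a number in $(0,1)$. For each support $R$ they therefore determine a composition up to scale. They make $\Pi_k$ constant on $R\cap[P_k(R),P_{k+1}(R)]$, so $E^R$ is optimal by Lemma~\ref{lem:local}.

The \emph{maximal equal-profit segmentation} is built as follows. Among the unassigned consumers with types above $c_1$, form the largest equal-profit coalition that contains all their types, and give it the efficient mechanism. This uses up at least one type. Repeat until none is left. Consumers with types below $c_1$, if there are any, form a last segment.

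\begin{proposition}\label{prop:mep}
In a vertical market, the maximal equal-profit segmentation is stable.
\end{proposition}

\begin{proof}
The segmentation is efficient. Each segment contains every type above $c_1$ that appears in a later one, so the order of construction is a ranking with one segment per tier. At a break, take $\hat p=e'$. For $i\in I$, the price $\min\{e',P^i_{k+1}\}$ is a type in tier $i$ that lies in $[P^i_k,P^i_{k+1}]$. It is therefore optimal for upgrade $k$, and Theorem~\ref{thm:char} applies.
\end{proof}

We now show how far existence extends.

\begin{theorem}\label{thm:line}
For any set $\Theta\subseteq\R^d_+\setminus\{0\}$, the following are equivalent.
\begin{enumerate}
\item $\Theta$ is contained in a line.
\item Every market with $T\subseteq\Theta$ has a stable segmentation.
\item Every market with $T\subseteq\Theta$ has a segmentation that is both fragmentation-proof and Pareto undominated.
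\end{enumerate}
For any three non-collinear types, there is a line of three non-null products for which the property in 3 fails on an open set of distributions over these types.
\end{theorem}

\begin{proof}
We have seen that 2 implies 3. If the types lie on a line, quality $\omega\cdot a$ may take both signs, so the market need not be vertical. Appendix~\ref{app:line} shows that it splits into two vertical markets, and deduces 2 from Proposition~\ref{prop:mep}. It remains to prove the last claim, which shows that 3 implies 1.

\emph{The products.} Take three non-collinear types and a strictly positive vector $a_0$ that they value differently. Name them $s,r,t$, so that $0<s\cdot a_0<r\cdot a_0<t\cdot a_0$. Since $r-s$ and $t-s$ are linearly independent, there are $\zeta_1,\zeta_2\in\R^d$ with
\[
(r-s)\cdot\zeta_1=(t-s)\cdot\zeta_2=1,\qquad (t-s)\cdot\zeta_1=(r-s)\cdot\zeta_2=-2 .
\]
Let $a_1=a_0+\zeta_1$, $a_2=a_0+\zeta_2$, $D_r=(r-s)\cdot a_0$ and $D_t=(t-s)\cdot a_0$. Scale $a_0$ up until all three products are nonnegative, $s$ values each at $1$ or more, $D_r\ge3$, and $D_t\ge D_r+3$. Put $\rho=1/(D_r+D_t)$ and $\beta=\rho/4$. Choose the costs so that the first row of the following table of $w_\theta(a)$ holds. They are nonnegative, and the other rows follow.
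\[
\begin{array}{c|ccc}
&a_0&a_1&a_2\\\hline
s&1&1-\beta&1-\beta\\
r&D_r+1&D_r+2-\beta&D_r-1-\beta\\
t&D_t+1&D_t-1-\beta&D_t+2-\beta
\end{array}
\]
The efficient products of $s,r,t$ are $a_0,a_1,a_2$. The next table lists four mechanisms, with entries in the order $s,r,t$. Their constraints can be read off the table above.
\[
\begin{array}{c|c|c|c}
&\text{products}&\text{profits}&\text{surpluses}\\\hline
E^{\{s,r,t\}}&(a_0,a_1,a_2)&(1,\ 2-\beta,\ 2-\beta)&(0,\ D_r,\ D_t)\\
M_1&(a_1,a_1,a_2)&(1-\beta,\ 1-\beta,\ 4-\beta)&(0,\ D_r+1,\ D_t-2)\\
M_2&(a_2,a_1,a_2)&(1-\beta,\ 4-\beta,\ 1-\beta)&(0,\ D_r-2,\ D_t+1)\\
E^{\{r,t\}}&(-,a_1,a_2)&(-,\ W_r,\ W_r+3)&(-,\ 0,\ D_t-D_r-3)
\end{array}
\]
Every efficient segment that contains $s$ uses the first row, restricted to its support, because $r$ and $t$ can obtain $D_r$ and $D_t$ by imitating $s$.

\emph{Efficient segments hold few high types.} An efficient segment with $x_s>0$ earns at least the average of what $M_1$ and $M_2$ would earn from it. That is,
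\[
x_s+(2-\beta)(x_r+x_t)\ge(1-\beta)x_s+(\tfrac52-\beta)(x_r+x_t),
\]
which gives
\begin{equation}\label{eq:cap}
x_r+x_t\le2\beta x_s=\rho x_s/2 .
\end{equation}

\emph{Inefficient segments hold more.} Both $M_1$ and $M_2$ are optimal for the composition $(1,\rho,\rho)$. To see this, take any mechanism and let $\alpha$ be the lottery of $s$. Types $r$ and $t$ can imitate $s$, so profit is at most
\[
\rho(W_r+W_t)+\big[w_s(\alpha)-\rho\big(w_r(\alpha)+w_t(\alpha)-2w_s(\alpha)\big)\big].
\]
The bracket is linear in $\alpha$. It equals $0$ at the null product and at $a_0$, and $\rho-\beta>0$ at $a_1$ and $a_2$. So profit is at most $1-\beta+\rho(5-2\beta)$, which both mechanisms attain.

\emph{The distribution.} By Lemma~\ref{lem:E}, $E^{\{r,t\}}$ is optimal for some composition with support $\{r,t\}$. It stays optimal when consumers of type $r$ are added, because it extracts all of $W_r$. So there is $\gamma>0$ such that it is optimal whenever $x_t\le\gamma x_r$. Take any $f$ in the nonempty open set given by
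\[
0<f(t)-\rho f(s)<\gamma\big(f(r)-\rho f(s)\big).
\]

\emph{The improvement.} Let $S$ be fragmentation-proof, and therefore efficient. Call a consumer of type $r$ or $t$ an \emph{insider} if her segment contains type $s$, and an \emph{outsider} otherwise. By \eqref{eq:cap}, the insiders have total measure at most $\rho f(s)/2$.

Form two segments, each with composition $\tfrac12f(s)(1,\rho,\rho)$. The first uses $M_1$ and includes all insiders of type $r$. The second uses $M_2$ and includes all insiders of type $t$. Outsiders fill the other places for types $r$ and $t$. The remaining outsiders form a third segment, for which $E^{\{r,t\}}$ is optimal by the choice of $f$.

Type $s$ obtains zero before and after, and every insider gains $1$. In $S$ an outsider obtains at most $u^{\{r,t\}}$. She now obtains exactly that in the third segment, and strictly more in the other two. So $S$ is Pareto dominated.
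\end{proof}

In particular, every market with two types has a stable segmentation. The theorem does not say that all multidimensional markets lack one. It says that no restriction on the set of types short of collinearity guarantees one.

\subsection{Stability vs.\ Consumer Surplus}

With one product, stability is compatible with maximal consumer surplus. With several, the efficiency that stability imposes is costly for consumers. We first compute the best they can do in a vertical market.

\begin{proposition}\label{prop:formula}
In a vertical market, the maximal equal-profit segmentation maximizes average consumer surplus among efficient segmentations, and hence among stable ones. The maximum is
\begin{equation}\label{eq:formula}
\sum_k\delta_k\min_{z\in T,\ z>c_k}\Big\{\sum_{c_k<\tau<z}f(\tau)\big(\tau-c_{k(\tau)}\big)+\sum_{\tau\ge z}f(\tau)(\tau-z)\Big\},
\end{equation}
where the outer sum is over the upgrades with $c_k<\max T$.
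\end{proposition}

\begin{proof}
Fix an upgrade $k$ and a type $z>c_k$. Consider an efficient segment with composition $x$ and prices $P_l$, and let $V_l=P_l\bar F(P_l)$, with $V_l=0$ if $P_l=\infty$. For $k\le l<k(z)$, the price $P_l$ is at least as profitable as $P_{l+1}$ for upgrade $l$. For $l=k(z)$, it is at least as profitable as $z$. These comparisons read, respectively,
\[
V_l\ge V_{l+1}+c_l\sum_{\tau\text{ in band }l}x_\tau,\qquad V_l\ge z\bar F(z)+c_l\sum_{c_l<\tau<z}x_\tau .
\]
Consumer surplus per unit of upgrade $k$ is $\sum_{\tau>c_k}x_\tau\tau-V_k$. Adding the inequalities bounds it by the expression in braces, with $x$ in place of $f$. Summing over segments shows that \eqref{eq:formula} is an upper bound.

In the maximal equal-profit segmentation, take the last segment that has a type above $c_k$, and let $z$ be such a type. This segment and all earlier ones contain $z$, so in them every comparison is an equality. In later segments both sides of the bound are zero. The bound is therefore attained for every $k$.
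\end{proof}

With one costless product, \eqref{eq:formula} is total surplus minus monopoly profit, as in \citet{BBM15}. In general, taking $z=\max T$ shows that consumer surplus is controlled by the gaps $\tau-c_{k(\tau)}$, which shrink as qualities are added. The same force operates in every dimension.

Suppose that costs come from a technology $c:\R^d_+\to\R_+$ whose gradient is Lipschitz with constant $L$. Say that the product line has \emph{mesh} $\varepsilon$ if each point in its convex hull is the mean of a lottery over products within distance $\varepsilon$ of that point. Say that it \emph{covers} the types if, for each $\theta\in T$, some maximizer of $\theta\cdot a-c(a)$ over $\R^d_+$ lies in its convex hull.

\begin{theorem}\label{thm:unravel}
Suppose that the product line covers the types, has mesh $\varepsilon$, and consists of products of norm at most $N$, where $0<\varepsilon\le N$. In every fragmentation-proof segmentation, and hence in every stable one, average consumer surplus is at most $2LN\varepsilon$. The seller's profit is within $2LN\varepsilon$ of her profit from first-degree price discrimination.
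\end{theorem}

\begin{proof}
By Proposition~\ref{prop:eff} the segmentation is efficient, so the second claim follows from the first. Let $g_\theta(b)=\theta\cdot b-c(b)$ for $b\in\R^d_+$. For any $b$ in the convex hull of $A$, the mesh condition and the Lipschitz bound give a lottery with mean $b$ and expected cost at most $c(b)+L\varepsilon^2/2$. Applying this to a maximizer of $g_\theta$ shows that $g_\theta\le W_\theta+L\varepsilon^2/2$ everywhere.

Let $\lambda=\varepsilon/N$. The Lipschitz bound also gives
\[
g_\theta((1-\lambda)a_\theta)+g_\theta((1+\lambda)a_\theta)\ge2W_\theta-L\varepsilon^2,
\]
so $g_\theta((1-\lambda)a_\theta)\ge W_\theta-\tfrac32L\varepsilon^2$. The point $(1-\lambda)a_\theta$ is in the convex hull of $A$. Hence some lottery with this mean generates total surplus at least $W_\theta-2L\varepsilon^2$ for type $\theta$.

In any segment, the seller could give each type this lottery and multiply all payments by $1-\lambda$. This multiplies every type's utility from every contract by $1-\lambda$, so all constraints continue to hold. Per consumer, she would lose at most $2L\varepsilon^2$ of total surplus and save $\lambda\bar u$ in rents, where $\bar u$ is average consumer surplus in the segment. Her mechanism is optimal, so $\bar u\le2L\varepsilon^2/\lambda=2LN\varepsilon$.
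\end{proof}

\begin{example}[The rate is exact]
Let $d=1$ and $c(a)=a^2/2$. The products are $0,1/m,\dots,1$, and the types $1/m,\dots,1$ have equal measure. Then $\delta_k=1/m$ and $c_k=(k-\tfrac12)/m$. At $z=i/m$, the braces in \eqref{eq:formula} equal $\big(m-k+(m-i)^2\big)/(2m^2)$, which is smallest at $i=m$. So the highest consumer surplus in a stable segmentation is exactly
\[
\frac{m-1}{4m^2}.
\]
Without segmentation, as $m$ grows, an upgrade with slope $c$ is priced near $(1+c)/2$. Consumer surplus then tends to $\int_0^1(1-c)^2/8\,dc=1/24$, and profit tends to $1/12$. In the limit, moving to any stable segmentation doubles the seller's profit to $1/6$ and leaves consumers nothing.
\end{example}

\section{Relationship to Cooperative Game Theory}\label{sec:coop}

\subsection{The core}

The \emph{core} is the set of segmentations to which no segment objects. The description that HS give for one product extends to every market.

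\begin{proposition}\label{prop:core}
The core is nonempty if and only if $E^T$ is optimal for the unsegmented market. In that case it consists of the segmentations in which each type $\theta$ obtains $u^T_\theta$.
\end{proposition}

\begin{proof}
A segmentation in the core is efficient by Proposition~\ref{prop:eff}, so nobody obtains more than $u^T$. If some consumers obtained less, a segment with mechanism $E^T$ that includes some of them would object. So every segment uses the restriction of $E^T$. Being optimal for each segment, $E^T$ is optimal for their union.

Conversely, suppose that everyone obtains $u^T$, as in the unsegmented market when $E^T$ is optimal. An objecting mechanism would earn strictly less from its coalition than $E^T$ does, so there is no objection.
\end{proof}

\subsection{Local stability}

Every segment has members who obtain zero, so every objection relies on consumers who do not gain from it. The core lets any group recruit such consumers, and this is why it is usually empty. We now suppose that an indifferent consumer follows her segment. She may take part in a split of her own segment, or move together with all of it, but outsiders cannot recruit her alone.

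\begin{definition}[Local stability]
An objection $(C',M')$ to a segmentation $S$ is \emph{clean} if, for every segment $(C,M)$ of $S$, either $C'\subseteq C$, or $C\subseteq C'$, or all consumers in $C\cap C'$ strictly gain. A segmentation is \emph{locally stable} if there is no clean objection to it.
\end{definition}

\begin{theorem}\label{thm:localstab}
Every market has a locally stable segmentation. Moreover:
\begin{enumerate}
\item Stable segmentations are locally stable, and locally stable segmentations are efficient.
\item If the core is nonempty, it equals the set of locally stable segmentations.
\item If $d=1$ and there is one non-null product, local stability and stability coincide.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with existence. Suppose that $C_1,\dots,C_{j-1}$ have been formed, and let $R_j$ be the set of types of the unassigned consumers. The compositions for which $E^{R_j}$ is optimal among mechanisms for $R_j$ form a closed convex cone. By Lemma~\ref{lem:E} it contains a vector $x^0$ with support $R_j$, which we scale down until the unassigned consumers can supply it. Among the compositions $x\ge x^0$ in the cone that they can supply, take one of largest total measure, and let $C_j$ be a coalition with this composition.

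No strictly larger coalition of unassigned consumers has $E^{R_j}$ as an optimal mechanism. Also, $C_j$ uses up some type, since otherwise we could add a multiple of $x^0$. So $R_1\supsetneq R_2\supsetneq\cdots$, and the process ends with an efficient segmentation $S$ whose segments are $(C_j,E^{R_j})$.

Suppose that $(C',M')$ is a clean objection to $S$, with surplus vector $u$. By Proposition~\ref{prop:eff}, $C'$ does not lie inside one segment. So whenever some consumers in $C'\cap C_i$ do not strictly gain, we have $C_i\subseteq C'$.

Assume first that $M'$ is inefficient, and take $Q$ and $r$ from Lemma~\ref{lem:path}. Let $i$ be the first index for which $C'\cap C_i$ contains a type in $Q$. Then $Q\subseteq R_i$, so $u\le u^Q\le u^{R_i}$ on $Q$. These consumers do not gain, so $C_i\subseteq C'$. Type $r$ appears in $C'\cap C_{i'}$ for some $i'\le i$: if it appears in a segment after $i$, it also appears in $C_i$. Then $Q\cup\{r\}\subseteq R_{i'}$, and
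\[
u_r<u_r^{Q\cup\{r\}}\le u_r^{R_{i'}} .
\]
So some members of $C'$ lose, a contradiction.

Hence $M'$ is efficient. Let $i$ be the first index for which $C'$ meets $C_i$. The support of $C'$ is contained in $R_i$, so the consumers in $C'\cap C_i$ do not gain, and $C_i\subseteq C'$. Thus $C'$ has support $R_i$ and $M'=E^{R_i}$. The maximality of $C_i$ gives $C'=C_i$, a contradiction. So $S$ is locally stable.

For part 1, take a clean objection to a segmentation $S$. Form the objecting segment, leave untouched segments alone, and give what is left of each other segment an optimal mechanism. Each segment of $S$ either has no members who lose or has some who gain. So $S$ does not block the result and is not stable. Next, an objection from inside a segment is clean, so local stability implies efficiency by Proposition~\ref{prop:eff}.

For part 2, every segmentation in the core is locally stable. A locally stable segmentation gives nobody more than $u^T$. If it gave some consumers less, the unsegmented market with $E^T$ would be a clean objection. By Proposition~\ref{prop:core} it is therefore in the core.

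For part 3, rank a locally stable segmentation by price, with one tier per price. If saturation fails at a break $j$, then no type in $(e,e']$ is an optimal price in tier $j$. The price $e$ remains optimal when a small measure of type $e'$ from later tiers joins the whole of tier $j$. The newcomers strictly gain, so this is a clean objection. Hence the ranking is saturated, and Theorem~\ref{thm:char} gives stability.
\end{proof}

Theorem~\ref{thm:line} shows that something had to be given up to obtain existence. In the markets constructed there, every locally stable segmentation is Pareto dominated.

\section{Conclusions}\label{sec:conc}

With one product, consumer control over segmentation has three attractive features: a stable outcome exists, it is efficient, and it can be the best outcome for consumers. With several products these features come apart. Efficiency holds in every market. Existence is guaranteed exactly when types lie on a line, although local stability can always be met. Consumer surplus disappears as the product line becomes fine.

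The last conclusion uses only the freedom of a group to leave its segment. It therefore applies to any solution concept that respects this freedom. A policy that protects it will promote efficiency, but when the seller can finely adjust her products, the gains and most of the rents that consumers had before will go to her.

Our analysis has limits. As in HS, types are finite in number, coalitions can select members by type, and consumers cannot pay one another. We have not characterized the stable segmentations of those multidimensional markets that have them, and we have not given a non-cooperative game whose equilibria are the stable or locally stable segmentations.

\appendix
\section{Appendix}

\subsection{Completing the proof of Theorem~\ref{thm:line}}\label{app:line}

Suppose that all types have the form $\theta_0+\tau\omega$. Define quality and $K$ as in Section~\ref{sec:char}. Now $K$ is convex and piecewise linear on an interval that contains $0$ and may include negative qualities. Each type has a unique efficient quality $q^*_\tau$, which is nondecreasing in $\tau$.

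The \emph{upper market} has the types with $q^*_\tau\ge0$ and only nonnegative qualities. The \emph{lower market} has the other types and only nonpositive qualities. After changing the signs of types and qualities in the lower market, both have the form studied in Section~\ref{sec:char}: surplus is $\tau q-K(q)$ on an interval $[0,\bar q]$, and no type equals a slope. Proposition~\ref{prop:mep} rests only on this form, so each has a stable segmentation.

\begin{lemma}\label{lem:split}
A mechanism is optimal for a coalition if and only if its restrictions to the upper and lower types are optimal mechanisms for those members in the upper and lower markets.
\end{lemma}

\begin{proof}
In an optimal upper mechanism, the lowest type obtains zero and all qualities are nonnegative. So no lower type obtains a positive utility from any of its contracts. The symmetric statement holds for an optimal lower mechanism. The two can therefore be combined into a mechanism that earns the sum of their profits.

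Conversely, take any mechanism, and let $\tau_1<\dots<\tau_n$ be the upper types in the coalition. Their qualities $q_i$ are nondecreasing. Define an upper mechanism by
\[
\tilde q_i=\max\{q_i,0\},\qquad\tilde u_i=\sum_{l<i}(\tau_{l+1}-\tau_l)\tilde q_l .
\]
The participation constraints, together with the adjacent downward constraints above the first type with positive quality, give $\tilde u_i\le u_i$. Total surplus strictly rises wherever $q_i<0$, because $\tau_iq-K(q)$ is concave with a unique maximizer $q^*_{\tau_i}\ge0$. So profit from the upper types is at most the optimal profit in the upper market, with equality only if the restriction is itself an optimal upper mechanism. The same holds for the lower types.
\end{proof}

Let $S$ be the union of stable segmentations of the upper and lower markets. By Lemma~\ref{lem:split}, it is a segmentation of the original market. Let $S'$ be a segmentation that changes the surplus of some consumers, say of upper types. By the lemma, restricting the segments of $S'$ to the upper types gives a segmentation of the upper market with the same surpluses as $S'$. Some upper segment of $S$ objects to that segmentation, and therefore to $S'$. Thus $S$ is stable. \qed

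\end{document}
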